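\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\UR}{\mathscr U}
\newcommand{\Uneg}{\mathcal U_u^-}
\newcommand{\Uup}{\widetilde{\mathcal U}}
\newcommand{\Mu}{\mathcal M_u}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bx}{\mathbf x}
\newcommand{\fv}{\mathfrak v}
\newcommand{\tth}{\widetilde\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
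\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\pos}[1]{[#1]_+}

\title[A short proof of the Fei--Xue theorem]
{A Short Proof of the Fei--Xue Theorem on $n\times2\times2$ Kronecker Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\UR$ be the algebra of highest-weight vectors in
$\kk[\kk^3\otimes\kk^2\otimes\kk^2]$. Fei and Xue described $\UR$ through a
cluster family of Markov type and deduced a lattice-point formula for
Kronecker coefficients. We give a short proof of their theorem that needs no
computer calculation. The thirteen generators of $\UR$ come from two orders
of vanishing and the dominance of highest weights. A descent along one
mutation sequence gives the boundary orders of the theta functions, and a
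linear symmetry of the cone identifies the middle algebra. The Khovanskii
property is proved for an explicit valuation; we show that it fails for the
seed valuation used in the original argument.
\end{abstract}

\maketitle

\section*{Introduction}

The Kronecker coefficients $g_{\lambda,\mu,\nu}$ are the tensor product
multiplicities of the symmetric groups. For two-row $\mu$ and $\nu$ they were
computed by Remmel--Whitehead \cite{RW} and Rosas \cite{Rosas}, and described
further in \cite{BOR,BMS}. Lauda and Panova \cite{LP} have recently given a
positive rule that needs only one two-row partition. Fei and Xue \cite{FX}
showed that, when both $\mu$ and $\nu$ have two rows, the coefficient counts
theta functions in one slice of a cone. This paper gives a simpler proof of
their theorem, including its statements about algebras and bases.

A triple $\chi=(\lambda;\mu;\nu)$ of partitions of one integer is
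\emph{admissible} if their lengths are at most $3,2,2$. Put
\[
 A=\lambda_1+2\lambda_2-\mu_1-\nu_1,\qquad
 \ell_0=\max\{0,\lceil A/2\rceil\},\qquad \chi_\Delta=(2,2,0;2,2;2,2),
\]
and let $\bar\chi=\chi-\ell_0\chi_\Delta=(L_1,L_2,L_3;M_1,M_2;N_1,N_2)$. By
the symmetry in $\mu$ and $\nu$ we may arrange that $M_2\ge N_2$. With
\begin{gather*}
 a=L_1-L_2,\quad b=L_2-L_3,\quad c=L_3,\quad \rho=M_1-M_2,\quad h=M_2-N_2,\\
 d=M_1+N_1-L_1-2L_2,\qquad m_x=b-h-2x,\\
 \mathsf L(x)=\max\Bigl\{0,\Bigl\lceil\frac{a-d-x}2\Bigr\rceil,N_2-2c-x\Bigr\},\\
 \mathsf U(x)=\min\{0,m_x\}
  +\min\Bigl\{a,\Bigl\lfloor\frac{a+h+x}2\Bigr\rfloor,M_2-L_2+x\Bigr\},
\end{gather*}
the formula of Fei and Xue reads
\begin{equation}\label{eq:sum}
 g_{\lambda,\mu,\nu}=\sum_{x=0}^{\min\{b,\rho\}}\pos{\mathsf U(x)-\mathsf L(x)+1}.
\end{equation}
The coefficient is zero when $\bar\chi$ is not dominant.

Behind the formula is the algebra
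\[ \UR=\kk[\kk^3\otimes\kk^2\otimes\kk^2]^{U_3\times U_2\times U_2}. \]
Seven of its elements, with a parameter $\zeta$, form a seed of Markov type.
At $\zeta=-1$ this seed defines two algebras: the intersection $\Uneg$ of four
Laurent rings, and the span $\Mu$ of the theta functions with no pole along a
frozen divisor. These are defined in Sections~\ref{sec:family}
and~\ref{sec:theta}, as are the weight map $W$ and the cone $\Xi\subset\RR^7$.

\begin{maintheorem}[Fei--Xue]
With this notation:
\begin{enumerate}
\item $\UR$ is generated by the invariants $u_1,\dots,u_{13}$ of
Table~\ref{tab:u}, and $\UR=\Uneg=\Mu[u_\Delta]$, where $u_\Delta=u_9$.
\item The functions $\theta_v$, $v\in\Xi\cap\ZZ^7$, are a basis of $\Mu$. The
Hilbert basis of $\Xi\cap\ZZ^7$ is the set of sixteen vectors in
\eqref{eq:H}, and their theta functions are a Khovanskii basis of $\Mu$.
\item If $\chi$ is admissible, then
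$\UR_\chi=u_\Delta^{\ell_0}(\Mu)_{\chi-\ell_0\chi_\Delta}$ and
\[ g_{\lambda,\mu,\nu}=\#\{v\in\Xi\cap\ZZ^7\mid vW=\chi-\ell_0\chi_\Delta\}. \]
This number is the sum \eqref{eq:sum}.
\end{enumerate}
\end{maintheorem}

The statement of (2) in \cite{FX} does not name a valuation. We prove it for
the valuation $\fv$ of Section~\ref{subsec:initial}, which has
one-dimensional leaves. The argument in \cite{FX} uses the lowest-term
valuation of the initial seed. That choice works before $\zeta$ is
specialized, but for it the assertion about $\Mu$ is false; see
Appendix~\ref{app:seed}.

The proof has three steps. First, we divide an invariant by two coordinates
in turn and observe that the quotients are still highest-weight vectors. The
resulting inequalities describe all initial terms and give the thirteen
generators. Second, we find the order of a theta function along a frozen
divisor by mutating alternately at two vertices: a term of too low an order
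would produce an infinite descent. Third, a linear involution of $\Xi$
reverses the mutable degree, and a comparison of dimensions identifies $\Mu$.

Our only input on theta functions is Theorem~\ref{thm:input}. It combines
mutation invariance \cite{GHKK} with Zhou's theorem for principal coefficients
\cite{Zhou}, and both are also cited in \cite{FX}. The proof in \cite{FX}
needs in addition a cluster structure on a larger invariant ring, a Gr\"obner
basis computation, and the functoriality, specialization and reciprocity
theorems of \cite{CMMM}. None of these is used here.

The thirteen generators were also obtained by Huang, Lee and Pand\v zi\'c
\cite{HLP}, together with their relations and a toric degeneration for a
lexicographic order. They find the generators by computer and prove
completeness by a long dimension count. Division by an invariant followed by
restriction to its zero set is a classical device (compare \cite{vdE}), and
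valuations from invariant flags go back to Okounkov \cite{Ok}.
Proposition~\ref{prop:orders} is an instance of the valuative independence and
reciprocity of \cite{CMMM}. Its direct proof is in the spirit of Qin's
comparison of pointed expansions \cite{Qin} and of the use of Dehn twists and
mutation symmetries in \cite{MQ,RS}. From \cite{FX} we keep the coprimality
argument in Theorem~\ref{thm:upper}, the recognition and pairing of generators
by their weights, the description of $\Xi$ as an epigraph, and the coordinates
on the final slice.

The field $\kk$ is algebraically closed of characteristic zero, and
$\pos r=\max\{r,0\}$.

\section{Tensor invariants and their initial terms}\label{sec:invariants}

\subsection{Weights and Kronecker coefficients}

View a point of $T=\kk^3\otimes\kk^2\otimes\kk^2$ as a triple of matrices
\[ X_i=\begin{pmatrix}\alpha_i&\beta_i\\ \gamma_i&\delta_i\end{pmatrix},
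   \qquad i=1,2,3. \]
The group $U=U_3\times U_2\times U_2$ adds multiples of earlier matrices to
later ones, of first rows to second rows, and of first columns to second
columns. The weight $(\lambda;\mu;\nu)$ of a monomial lists its degrees in the
three matrices, the two rows and the two columns. Weights lie in the lattice
$\Lambda$ of triples of integer vectors with equal sums, on which we use the
coordinates
\[ [a,b,c;\rho,\sigma]
 =[\lambda_1-\lambda_2,\ \lambda_2-\lambda_3,\ \lambda_3;\ \mu_1-\mu_2,\ \nu_1-\nu_2]. \]
Homogeneous elements of $\UR$ are highest-weight vectors, so $\UR_\chi=0$
unless all five coordinates of $\chi$ are nonnegative. The \emph{mutable
degree} is
\[ \deg\chi=\tfrac12(\rho+\sigma)-b=\mu_1+\nu_1-\lambda_1-2\lambda_2. \]

\begin{lemma}\label{lem:dual}
For admissible $\chi$ one has $\dim\UR_\chi=g_{\lambda,\mu,\nu}$. For every
weight,
\[ \dim\UR_{[a,b,c;\rho,\sigma]}=\dim\UR_{[c,b,a;\rho,\sigma]}. \]
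\end{lemma}

\begin{proof}
By the Cauchy formula, $\dim\UR_\chi$ is the multiplicity of
$\mathbf S_\mu\kk^2\otimes\mathbf S_\nu\kk^2$ in
$\mathbf S_\lambda(\kk^2\otimes\kk^2)$. This is $g_{\lambda,\mu,\nu}$ by
Schur--Weyl duality. It is also the multiplicity of
$\Sym^\rho\otimes\Sym^\sigma$ in the irreducible $\SL_4$-module with Dynkin
labels $(a,b,c)$. The dual module has labels $(c,b,a)$, and all
$\SL_2\times\SL_2$-modules are self-dual.
\end{proof}

\subsection{The thirteen invariants}

Let $\bar X$ denote the adjugate of $X$. Define matrices $E,F,G$ by
\[ E=X_2\bar X_1-X_1\bar X_2,\qquad
 \tr(F\bar X)=\det(X_1,X_2,X_3,X)\ \text{ for all }X,\qquad G=EX_1, \]
where each matrix in the determinant is read as a row
$(\alpha,\beta,\gamma,\delta)$. All three are $U_3$-invariant. Under
$X_i\mapsto gX_ig'$ with $g,g'\in\SL_2$, the matrix $E$ is conjugated by $g$,
and $F,G,EF$ transform like $X_1$. If $X$ and $Y$ transform like $X_1$, then
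$X_{11}$, $\det X$ and
\[ \{X,Y\}_\row=X_{11}Y_{12}-X_{12}Y_{11},\qquad
   \{X,Y\}_\col=X_{11}Y_{21}-X_{21}Y_{11} \]
are $U_2\times U_2$-invariant. Hence the polynomials $u_i$ in the second
column of Table~\ref{tab:u} belong to $\UR$.

\begin{table}[ht]
\caption{The generators. Initial terms are given up to nonzero scalars.}
\label{tab:u}
\centering
\begin{tabular}{cllllr}
\toprule
$i$&$u_i$&restriction to $Z$&$\ini(u_i)$&weight&$\deg$\\ \midrule
1&$(X_1)_{11}$&$\alpha$&$\alpha$&$[1,0,0;1,1]$&$1$\\
2&$\{X_1,X_2\}_\col$&$q$&$s\gamma$&$[0,1,0;0,2]$&$0$\\
3&$\{X_1,X_2\}_\row$&$p$&$s\beta$&$[0,1,0;2,0]$&$0$\\
4&$\det X_1$&$\tau\alpha^2-\beta\gamma$&$\beta\gamma$&$[2,0,0;0,0]$&$0$\\
5&$F_{11}$&$w$&$z$&$[0,0,1;1,1]$&$1$\\
6&$G_{11}$&$\beta q+\gamma p$&$s\beta\gamma$&$[1,1,0;1,1]$&$0$\\
7&$\{F,X_1\}_\col$&$w\gamma$&$z\gamma$&$[1,0,1;0,2]$&$1$\\
8&$\{X_1,F\}_\row$&$-w\beta$&$z\beta$&$[1,0,1;2,0]$&$1$\\
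9&$-\det E$&$\eps^2+4\tau pq$&$\eps^2$&$[0,2,0;0,0]$&$-2$\\
10&$-(EF)_{11}$&$-w\eps$&$\eps z$&$[0,1,1;1,1]$&$0$\\
11&$\{G,F\}_\col$&$w(\gamma\eps-2\tau\alpha q)$&$\eps z\gamma$&$[1,1,1;0,2]$&$0$\\
12&$\{F,G\}_\row$&$w(\beta\eps+2\tau\alpha p)$&$\eps z\beta$&$[1,1,1;2,0]$&$0$\\
13&$\det F$&$-\tau w^2$&$t$&$[0,0,2;0,0]$&$0$\\
\bottomrule
\end{tabular}
\end{table}

We compute on the set $Z\subset T$ of triples with $\delta_i=\tau\alpha_i$ for
some scalar $\tau$; restricting a polynomial to $Z$ means making this
substitution. Abbreviate $\alpha_1,\beta_1,\gamma_1,\alpha_2$ to
$\alpha,\beta,\gamma,s$, and put
\[ p=\alpha\beta_2-s\beta,\quad q=\alpha\gamma_2-s\gamma,\quad
 \eps=\beta\gamma_2-\beta_2\gamma,\quad
 w=\det(\alpha_i,\beta_i,\gamma_i)_{i=1}^3 . \]
Then $\alpha\eps=\beta q-\gamma p$, and on $Z$
\[ E=\begin{pmatrix}\eps&2p\\ 2\tau q&-\eps\end{pmatrix},\qquad
   F=\begin{pmatrix}w&0\\ 0&-\tau w\end{pmatrix}. \]
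This gives the third column of the table.

At any point of $T$ with $F_{11}=w\ne0$, row and column operations in $U$ make
$F$ diagonal without changing the $\alpha_i$. The equations
$\tr(F\bar X_i)=0$ then say that the point lies in $Z$. On
$T_0=\{\alpha=s=0\}$ we have $w=\alpha_3\eps$, which is not identically zero.
So, with $Z_0=Z\cap T_0$,
\begin{equation}\label{eq:dense}
 U\cdot Z\text{ is dense in }T,\qquad U\cdot Z_0\text{ is dense in }T_0.
\end{equation}
Identities between invariants may therefore be checked on $Z$. The table and
$\alpha\eps=\beta q-\gamma p$ give
\begin{equation}\label{eq:rel}
\begin{aligned}
 u_3u_7&=u_2u_8+u_5u_6,& u_1^2u_9&=u_6^2+4u_2u_3u_4,\\
 u_1u_{10}&=2u_2u_8+u_5u_6,& u_1u_{11}&=-2u_2u_4u_5-u_6u_7,\\
 u_1u_{12}&=2u_3u_4u_5-u_6u_8,\quad& u_1^2u_{13}&=u_7u_8-u_4u_5^2.
\end{aligned}
\end{equation}
The weights and these six relations agree with those of \cite{FX}.

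\subsection{Initial terms and generation}\label{subsec:initial}

Let $f\in\UR$ be nonzero and homogeneous. Take the part of $f|_Z$ of lowest
degree in $\alpha$, and let $\ini(f)$ be its part of lowest degree in $s$.
This operation is multiplicative. Put
\[ z=\alpha_3\eps,\qquad t=\tau z^2. \]
The initial terms of the $u_i$ are then as shown in the table.

\begin{proposition}\label{prop:initial}
Up to a scalar, $\ini(f)=\alpha^ms^k\beta^i\gamma^j\eps^nz^lt^r$, where all
exponents are nonnegative and
\[ k\le i+j,\qquad |i-j|\le k+l,\qquad n\text{ is even if }l=0. \]
Moreover, $m$, $k$ and $\wt f$ determine the other exponents.
\end{proposition}

\begin{proof}
Write $f=\alpha^mf_1$ with $\alpha\nmid f_1$, and $f_1|_{\alpha=0}=s^kf_2$ with
$s\nmid f_2$. Then $f_1\in\UR$. On the hyperplane $\alpha=0$ the coordinate
$s$ is $U$-invariant, and hence so is $f_2$. By \eqref{eq:dense},
$f_2|_{Z_0}\ne0$. Thus $\ini(f)=\alpha^ms^kf_2|_{Z_0}$.

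On $Z_0$ the group $U_3$ preserves $\beta,\gamma,\eps,\alpha_3,\tau$. It moves
a general point to one with $\gamma_2=\beta_3=\gamma_3=0$ and
$\beta_2=-\eps/\gamma$. So $f_2|_{Z_0}$ is a Laurent polynomial in these five
functions. Their weights
\[ [1,0,0;1,-1],\quad[1,0,0;-1,1],\quad[0,1,0;0,0],\quad
   [0,-1,1;1,1],\quad[0,0,0;-2,-2] \]
are linearly independent, so it is a single term, with exponents determined by
$\wt f_2$. The five functions are distinct irreducible polynomials, so these
exponents are nonnegative. This gives the stated form with $i,j,r\ge0$ and
$n,l\in\ZZ$, and
\[ \wt f_2=[i+j,\ n,\ l+2r;\ l+i-j,\ l-i+j],\qquad
   \wt f_1=\wt f_2+k[-1,1,0;1,1]. \]

It remains to use dominance three times. Since $f_1\in\UR$, we have $k\le i+j$
and $|i-j|\le k+l$. Since $f_2$ is a highest-weight vector for the group
$\operatorname{GL}_2$ that mixes $X_2$ and $X_3$, we have $n\ge0$. Finally, put
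\[ J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
   K=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
   \phi(X_2,X_3)=f_2(J,X_2,X_3). \]
The action $X\mapsto gXg^{\mathsf T}$ of $\SL_2$ fixes $J$, so $\phi$ is a
highest-weight vector of weight $2l$. It is nonzero, because $(J,K,I)$ is a
point of $Z_0$ at which $\beta\gamma\eps\alpha_3\tau\ne0$. Hence $l\ge0$. If
$l=0$, then $\phi$ is $\SL_2$-invariant, and $g=J$ gives
$\phi(-K,I)=\phi(K,I)\ne0$. The degree $n+2r$ of $\phi$ in $X_2$ is then even.
\end{proof}

\begin{theorem}\label{thm:generate}
Up to a scalar, every $\ini(f)$ is the initial term of a monomial in
$u_1,\dots,u_{13}$. These thirteen invariants generate $\UR$.
\end{theorem}

\begin{proof}
The list of initial terms in Table~\ref{tab:u} is symmetric in $\beta$ and
$\gamma$, so assume $i\ge j$. If $k\le i-j$, then
\[ s^kz^l\beta^i\gamma^j=(s\beta)^k(z\beta)^{i-j-k}z^{k+l-i+j}(\beta\gamma)^j. \]
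Otherwise write $k-i+j=2k'+k''$ with $k''\in\{0,1\}$. Then $k'+k''\le j$,
because $k\le i+j$, and
\[ s^kz^l\beta^i\gamma^j
 =(s\beta)^{i-j+k'}(s\gamma)^{k'}(s\beta\gamma)^{k''}z^l(\beta\gamma)^{j-k'-k''}. \]
In both cases the exponents are nonnegative and the factors occur in the
table. If $n$ is odd, then $l\ge1$, and we replace one factor $z$ or $z\beta$
by $\eps z$ or $\eps z\beta$. Powers of $\alpha,\eps^2,t$ supply the rest of
$\ini(f)$.

The monomial so found has the weight of $f$. Subtracting a suitable multiple
of it from $f$ gives zero or increases $(m,k)$ lexicographically. In a fixed
weight this can happen only finitely often.
\end{proof}

Fix a translation-invariant total order on $\Lambda$. For $0\ne f\in\UR$, let
$f_\chi$ be the nonzero homogeneous component of least weight, and set
\[ \fv(f)=(\chi,m,k)\in\Lambda\times\ZZ^2, \]
where $m,k$ are the exponents of $\alpha,s$ in $\ini(f_\chi)$. For the
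lexicographic order, $\fv$ is a valuation. By Proposition~\ref{prop:initial}
its leaves are one-dimensional. For such a valuation, a \emph{Khovanskii
basis} of a subalgebra is a subset whose values generate the value semigroup
of that subalgebra \cite{KM}.

\subsection{A subalgebra with sixteen generators}

Let $\cB\subset\UR$ be generated by the sixteen functions
\begin{equation}\label{eq:sixteen}
 u_i\quad(i\ne9),\qquad u_9u_1,\quad u_9u_5,\quad u_9u_7,\quad u_9u_8.
\end{equation}
The generators $u_1,u_5,u_7,u_8$ have degree $1$, the generator $u_9$ has
degree $-2$ and weight $\chi_\Delta$, and the others have degree $0$. Hence
\begin{equation}\label{eq:count}
 \begin{gathered}
 \text{a monomial of degree $d$ in which $u_9$ has exponent $r$}\\
 \text{has exactly $d+2r$ factors of degree $1$.}
 \end{gathered}
\end{equation}

\begin{lemma}\label{lem:unique}
Each $u_i$, and each function in \eqref{eq:sixteen}, is the only monomial of
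its weight in $u_1,\dots,u_{13}$, and so spans its weight space. The $u_i$ are
pairwise nonassociate irreducible polynomials on $T$.
\end{lemma}

\begin{proof}
The generators $u_4,u_9,u_{13}$ have $\rho=\sigma=0$, and their triples
$(a,b,c)$ are twice the three unit vectors. The other ten have $\rho+\sigma=2$
and $a,b,c\le1$. So a monomial with the weight of one of these ten contains
exactly one of the ten and none of the three. A monomial with the weight of
one of the three contains only that generator. Since the thirteen weights are
distinct, this proves uniqueness for the $u_i$. A monomial of degree $-1$ is
divisible by $u_9$, which settles the four products.

Any factor of a homogeneous $U$-invariant is again one, because the Borel
subgroup is connected and $U$ has no nontrivial character. By
Theorem~\ref{thm:generate}, a proper factorization of $u_i$ would give a
monomial of its weight with at least two factors.
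\end{proof}

\begin{lemma}\label{lem:B}
For $\chi\in\Lambda$ and $e=\pos{-\deg\chi}$ one has
$\cB_\chi=u_9^e\,\UR_{\chi-e\chi_\Delta}$. The functions \eqref{eq:sixteen}
are a Khovanskii basis of $\cB$ for $\fv$.
\end{lemma}

\begin{proof}
By \eqref{eq:count}, a monomial of weight $\chi$ is a product of the sixteen
functions exactly when $r\le\deg\chi+2r$, that is, when it is divisible by
$u_9^e$. By Theorem~\ref{thm:generate}, these monomials span
$u_9^e\,\UR_{\chi-e\chi_\Delta}$ and realize all its initial terms.
\end{proof}

\section{The cluster family and the four-chart upper bound}\label{sec:family}

\subsection{The seed}

Put $P=u_1^2u_2u_{13}$, $Q=u_5^2u_2u_4$ and $R=u_7^2u_3$. Solving
\eqref{eq:rel} gives
\begin{equation}\label{eq:laurent}
\begin{gathered}
 u_8=\frac{P+Q}{u_2u_7},\qquad u_6=\frac{R-P-Q}{u_5u_7},\qquad
 u_{10}=\frac{P+Q+R}{u_1u_7},\qquad u_{11}=\frac{P-Q-R}{u_1u_5},\\
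 u_{12}=\frac{(P+Q)^2+R(Q-P)}{u_1u_2u_5u_7^2},\qquad
 u_9=\frac{(R-P-Q)^2+4QR}{(u_1u_5u_7)^2}.
\end{gathered}
\end{equation}
So $u_1,u_5,u_7,u_2,u_3,u_4,u_{13}$ generate the fraction field of $\UR$. They
are algebraically independent, because the initial terms
$\alpha,z,z\beta,z\gamma,s\beta,\eps^2,t$ show that this field has
transcendence degree at least seven.

The seed of Fei and Xue has three mutable and five frozen variables,
\[ \bx=(x_1,\dots,x_8)=(u_1,u_5,u_7;\ u_2,u_3,u_4,u_{13},\zeta), \]
and exchange matrix
\[ B=(b_{kj})=\begin{bmatrix}
  0&-2& 2&-1& 1&-1& 0&0\\
  2& 0&-2& 1&-1& 0& 1&1\\
 -2& 2& 0& 0& 0& 1&-1&0\end{bmatrix}. \]
Let $b_k$ be the $k$th row and $y_k=\bx^{b_k}$. Mutation at $k$ replaces $x_k$
by $x_k'=x_k^{-1}\bx^{\pos{-b_k}}(1+y_k)$ and $b_k$ by $-b_k$. Every other row
$v$ of $B$ is replaced by $v'$, where
\begin{equation}\label{eq:mut}
 v_k'=-v_k,\qquad
 v_j'=v_j+\pos{v_k}\pos{b_{kj}}-\pos{-v_k}\pos{-b_{kj}}\quad(j\ne k).
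\end{equation}
The principal part of $B$ only changes sign, and the rows remain linearly
independent. Substituting the exchange relation shows, for every $v\in\ZZ^8$,
that
\begin{equation}\label{eq:monomial}
 y_k'=y_k^{-1},\qquad \bx^v\in(\bx')^{v'}\cdot\kk(y_k).
\end{equation}

Give $\zeta$ weight zero. In the initial seed
$(y_1,y_2,y_3)=(R/Q,\ \zeta P/R,\ Q/P)$, and these have weight zero. For
$v\in\ZZ^7$, the weight of $\bx^v$ is
\begin{equation}\label{eq:W}
 vW=[\,v_1+v_3+2v_6,\ v_4+v_5,\ v_2+v_3+2v_7;\
       v_1+v_2+2v_5,\ v_1+v_2+2v_3+2v_4\,],
\end{equation}
and its degree is $v_1+v_2+v_3$.

\subsection{The upper bound}

At $\zeta=-1$ the three exchange relations of the initial seed are
\[ u_1u_1'=Q+R,\qquad u_5u_5'=R-P,\qquad u_7u_7'=(P+Q)/u_2. \]
Let $\cL_\circ=\kk[u_2,u_3,u_4,u_{13}][u_1^{\pm1},u_5^{\pm1},u_7^{\pm1}]$. For
$i=1,5,7$, let $\cL_i$ be the same ring with $u_i'$ in place of $u_i$. Define
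\[ \Uneg=\cL_\circ\cap\cL_1\cap\cL_5\cap\cL_7. \]

\begin{theorem}\label{thm:upper}
$\UR=\Uneg$.
\end{theorem}

\begin{proof}
Since $u_2$ divides $P$ and $Q$, the expressions \eqref{eq:laurent} lie in
$\cL_\circ$. An element of $\cL_\circ$ lies in $\cL_i$ if, for each $n>0$, its
coefficient of $u_i^{-n}$ is divisible by the $n$th power of the exchange
binomial. Suppose that $u_1^n$ is the power of $u_1$ in a denominator in
\eqref{eq:laurent}. Then $n\le2$, so the negative powers of $u_1$ are found by
setting $P=0$ in the numerator. In each case this leaves a multiple of
$(Q+R)^n$. Likewise, $Q=0$ leaves a multiple of $(R-P)^n$ when $u_5^n$ occurs,
and $R=0$ leaves $\pm(P+Q)^n$ when $u_7^n$ occurs. All thirteen generators
therefore lie in $\Uneg$.

Conversely, \eqref{eq:laurent} gives
\[ u_1'=u_7u_{10}-u_1u_2u_{13},\qquad u_5'=-u_1u_{11}-u_2u_4u_5,\qquad u_7'=u_8. \]
By Lemma~\ref{lem:unique}, $u_i\nmid u_i'$ in $\kk[T]$. An element of
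$\cL_\circ$ is a $U$-invariant rational function on $T$ with poles only along
$u_1u_5u_7=0$, and an element of $\cL_i$ has no pole along $u_i=0$. So an
element of $\Uneg$ is an invariant polynomial.
\end{proof}

\section{Theta functions and the middle algebra}\label{sec:theta}

\subsection{The theta basis of the family}

Let $\Uup$ be the upper cluster algebra of $(\bx,B)$ with the frozen variables
inverted. It consists of the functions that are Laurent polynomials in every
seed. We use the following known properties of the theta functions of
Gross--Hacking--Keel--Kontsevich.

\begin{theorem}[\cite{GHKK,Zhou}]\label{thm:input}
\leavevmode
\begin{enumerate}
\item[(a)] The theta functions $\tth_v$, $v\in\ZZ^8$, are a $\kk$-basis of
$\Uup$, and $\tth_{v+e_f}=x_f\tth_v$ for $4\le f\le8$.
\item[(b)] In every seed, $\tth_v$ equals $\bx^v$ times a polynomial in
$y_1,y_2,y_3$ with constant term $1$. Here $\bx$ and $y_k$ belong to that
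seed, and the label $v$ is carried to it by the rule \eqref{eq:mut}.
\end{enumerate}
\end{theorem}

Part (b) is the mutation invariance of \cite[Proposition~3.6]{GHKK}; see also
\cite[Theorem~A.1.4]{Qin}. For the Markov quiver with principal coefficients,
(a) is \cite[Theorem~1.1]{Zhou}. It applies here because the frozen parts of
$b_1,b_2,b_3$, together with $e_4,e_7$, are a basis of the frozen lattice. A
monomial change of frozen variables thus turns our seed into the principal one
with two isolated frozen variables added. Zhou works over $\mathbb C$, but the
theta functions and the mutations are defined over $\mathbb Q$, so the result
holds over $\kk$.

Let $\pi$ be one of $x_4,\dots,x_7,\zeta+1$. The order of vanishing along
$\pi=0$ is the same in all seeds. Indeed, the Laurent rings of two adjacent
seeds, with $x_4,\dots,x_7$ not inverted, agree once the exchange binomial is
inverted, and $\pi$ does not divide that binomial. We write $\ord_f$ for the
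order along $x_f=0$, that is, the least exponent of $x_f$.

For $v\in\ZZ^7$, let $\theta_v$ be the specialization of $\tth_{(v,0)}$ at
$\zeta=-1$. It is homogeneous of weight $vW$. The \emph{middle algebra} $\Mu$
is the span of those $\theta_v$ in which no frozen variable has a negative
exponent.

\begin{lemma}\label{lem:independent}
The functions $\theta_v$, $v\in\ZZ^7$, are linearly independent.
\end{lemma}

\begin{proof}
Suppose $\sum c_v\theta_v=0$. Then $\sum c_v\tth_{(v,0)}$ is divisible by
$\zeta+1$ in the initial seed, and hence in every seed. The quotient lies in
$\Uup$. By Theorem~\ref{thm:input}(a), the $\tth_{(v,0)}$ are a basis of
$\Uup$ over $\kk[\zeta^{\pm1}]$. So $\zeta+1$ divides each constant $c_v$.
\end{proof}

\subsection{Orders along the frozen divisors}

For a label $v$ in the initial seed, put
\begin{equation}\label{eq:omega}
\begin{aligned}
 \omega_4(v)&=v_4+\min\{0,\ v_1,\ v_1+2v_3,\ v_1+v_2+2v_3\},\\
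 \omega_5(v)&=v_5+\min\{0,\ v_2,\ v_1+v_2\},\\
 \omega_6(v)&=v_6+\min\{0,\ v_1,\ v_1+v_3\},\\
 \omega_7(v)&=v_7+\min\{0,\ v_3,\ v_2+v_3\},
\end{aligned}
\end{equation}
and let $\Xi\subset\RR^7$ be the cone on which all four are nonnegative. The
definition in \cite{FX} also lists $v_1+v_3+v_4\ge0$, which is the mean of two
of these inequalities.

\begin{proposition}\label{prop:orders}
For $4\le f\le7$ and every nonzero finite sum $\sum c_v\tth_v$,
\[ \ord_f\Bigl(\sum c_v\tth_v\Bigr)=\min\{\omega_f(v)\mid c_v\ne0\}. \]
\end{proposition}

\begin{proof}
Write $\{i,j,l\}=\{1,2,3\}$. Say that a seed has \emph{type $(i,j)$} if
\[ b_{ij}=2,\qquad b_{if}=-1,\qquad b_{jf}=1,\qquad b_{lf}=0. \]
For $f=5,6,7$ the initial seed has type $(2,1),(1,3),(3,2)$, respectively. For
$f=4$ its mutation at $3$ has type $(1,2)$; this mutation replaces $v_1,v_2$
by $v_1-2\pos{-v_3},\ v_2+2\pos{v_3}$ and fixes $v_4$. In each case the number
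$\omega=\omega_f(v)$ is given, in the coordinates of that seed, by
\begin{equation}\label{eq:local}
 \omega=v_f+\min\{0,v_i,v_i+v_j\}.
\end{equation}
Mutating a seed of type $(i,j)$ at $i$ gives a seed of type $(j,i)$, with
\begin{equation}\label{eq:step}
 v_i'=-v_i,\qquad v_j'=v_j+2\pos{v_i},\qquad v_f'=v_f-\pos{-v_i}.
\end{equation}
For either sign of $v_i$ one finds $v_f'+\min\{0,v_j',v_j'+v_i'\}=\omega$.
Repeating the step gives an infinite sequence of seeds, and \eqref{eq:local}
holds in each of them.

We first show that $\ord_f\tth_v\ge\omega$. Suppose that in one of these seeds
$\tth_v$ has a term $\bx^vy_i^{n_i}y_j^{n_j}y_l^{n_l}$ of order
$v_f-n_i+n_j<\omega$. Since $\omega\le v_f$, we have $n_j<n_i$. Collect all
terms with these exponents of $y_j$ and $y_l$. By \eqref{eq:monomial}, their
sum is $(\bx')^{v'}(y_j')^{n_j}(y_l')^{n_l}$ times a rational function of
$y_i'$. As $y_1',y_2',y_3'$ are algebraically independent, it is the sum of
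the terms with the same two exponents in the next seed. Its order is still
less than $\omega$. So the next seed also has a term of order less than
$\omega$, and in that term the exponent at the vertex to be mutated is
$n_j<n_i$. This descent of nonnegative integers cannot continue forever.

Next, $v_f=\omega$ in all sufficiently late seeds. By \eqref{eq:local} and
\eqref{eq:step}, the integer $v_f$ is bounded below and nonincreasing, hence
eventually constant. From then on, the coordinate $v_i$ at the vertex to be
mutated is nonnegative. The sum $v_i+v_j$ is therefore constant, and each step
adds it to that coordinate. This forces $v_i+v_j\ge0$, and \eqref{eq:local}
gives $v_f=\omega$.

Now choose a seed late enough for all labels with $c_v\ne0$. Order its
exponent lattice so that $b_1,b_2,b_3$ are positive. Among the labels that
minimize $\omega_f$, take the least one, $v$. The monomial $\bx^v$ has order
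$\omega$. It does not occur in the other theta functions with the same value
of $\omega_f$, by Theorem~\ref{thm:input}(b). It does not occur in those with
a larger value, by the lower bound. So it survives in the sum.
\end{proof}

\subsection{The cone and its Hilbert basis}

For $v\in\RR^7$ with $vW=[a,b,c;\rho,\sigma]$ and $d=v_1+v_2+v_3$, put
\[ \iota(v)=(-v_2,\ -v_1,\ -v_3,\ \sigma-v_4,\ \rho-v_5,\ c-v_7,\ a-v_6). \]
Substitution in \eqref{eq:W} and \eqref{eq:omega} shows that $\iota$ is a
linear involution of $\ZZ^7$. It preserves $\omega_4$ and $\omega_5$ and
interchanges $\omega_6$ and $\omega_7$. Hence
\begin{equation}\label{eq:iota}
 \iota(\Xi)=\Xi,\qquad \iota(v)W=[c,\ b+2d,\ a;\ \rho,\sigma].
\end{equation}

Let $\cH$ be the following set of sixteen vectors. Beside each vector $v$
stands the function in \eqref{eq:sixteen} of weight $vW$.
\begin{equation}\label{eq:H}
\begin{array}{ll@{\qquad\quad}ll}
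 e_1&u_1&-e_1+e_4+e_5+e_6&u_9u_1\\
 e_2&u_5&-e_2+e_4+e_5+e_7&u_9u_5\\
 e_3&u_7&-e_3+2e_4+e_6+e_7&u_9u_7\\
 2e_1-e_3+e_7&u_8&-2e_2+e_3+2e_5+e_7&u_9u_8\\[3pt]
 e_4&u_2&-e_2+e_3+e_5&u_6\\
 e_5&u_3&e_1-e_3+e_4+e_7&u_{10}\\
 e_6&u_4&-e_1+e_2+e_4+e_6&u_{11}\\
 e_7&u_{13}&e_1-e_2+e_5+e_7&u_{12}
\end{array}
\end{equation}

\begin{lemma}\label{lem:hilbert}
$\cH$ is the Hilbert basis of $\Xi\cap\ZZ^7$.
\end{lemma}

\begin{proof}
Write $\omega_f(v)=v_f-\psi_f(m)$ with $m=(v_1,v_2,v_3)$, and let
$\psi=(\psi_4,\dots,\psi_7)$. A lattice point of $\Xi$ is $(m,\psi(m))$ plus a
nonnegative integer combination of $e_4,\dots,e_7$. The other twelve vectors
in $\cH$ have the form $(m,\psi(m))$, and $\iota$ permutes them. To generate
all points $(m,\psi(m))$ we may therefore assume $m_3\ge0$. Then
\[ \psi(m)=\begin{cases}
 (\pos{-m_1},\ \pos{-m_1-m_2},\ \pos{-m_1},\ 0),&m_2\ge0,\\
 (-m_1+\pos{-m_2-2m_3},\ -m_1-m_2,\ -m_1,\ \pos{-m_2-m_3}),&m_1,m_2\le0,\\
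 (\pos{-m_1-m_2-2m_3},\ -m_2,\ 0,\ \pos{-m_2-m_3}),&m_2\le0\le m_1.
\end{cases} \]
With $r_1=e_3-e_2$ and $r_2=e_3-2e_2$, these three regions are covered,
respectively, by the cones
\begin{gather*}
 \langle e_3,e_1,e_2\rangle,\quad\langle e_3,e_2,e_2-e_1\rangle,\quad
 \langle e_3,e_2-e_1,-e_1\rangle;\\
 \langle -e_1,e_3,r_1\rangle,\quad\langle -e_1,r_1,r_2\rangle,\quad
 \langle -e_1,r_2,-e_2\rangle;\\
 \langle e_1,e_3,r_1\rangle,\quad\langle e_1,r_1,r_2\rangle,\quad
 \langle e_1,r_2,e_1-e_2\rangle,\quad\langle e_1-e_2,r_2,-e_2\rangle.
\end{gather*}
Each cone is unimodular, $\psi$ is linear on it, and its generators lift to
elements of $\cH$. So $\cH$ generates $\Xi\cap\ZZ^7$.

No function in \eqref{eq:sixteen} is a product of two or more of them. By
Lemma~\ref{lem:unique}, no such product has its weight either. Hence no
element of $\cH$ is a sum of two or more elements of $\cH$.
\end{proof}

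\subsection{The middle algebra}

Write $\Xi_\chi=\{v\in\Xi\cap\ZZ^7\mid vW=\chi\}$.

\begin{theorem}\label{thm:middle}
One has $\Mu=\cB$, and $\{\theta_v\mid v\in\Xi\cap\ZZ^7\}$ is a basis of this
algebra. For $v\in\cH$, the function $\theta_v$ is a nonzero multiple of the
function beside $v$ in \eqref{eq:H}.
\end{theorem}

\begin{proof}
Let $\cN$ be the span of the $\theta_v$ with $v\in\Xi\cap\ZZ^7$. By
Proposition~\ref{prop:orders}, the $\tth_{(v,r)}$ with $v\in\Xi$ span the
subalgebra of $\Uup$ on which $\ord_4,\dots,\ord_7$ are nonnegative. Its
elements are polynomial in $x_4,\dots,x_7$ in every seed. Specializing, we see
that $\cN$ is an algebra, that $\cN\subseteq\Mu$, and that
$\cN\subseteq\Uneg=\UR$. By Lemma~\ref{lem:independent},
$\dim\cN_\chi=\#\Xi_\chi$. Lemma~\ref{lem:unique} now identifies $\theta_v$
for $v\in\cH$, and so $\cB\subseteq\cN$.

We claim that $\cN=\cB$. Let $\chi=[a,b,c;\rho,\sigma]$ have degree $d$. If
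$d\ge0$, then $\cB_\chi=\UR_\chi$ by Lemma~\ref{lem:B}, so
$\cN_\chi=\cB_\chi=\UR_\chi$. If $d<0$, then $\chi^*=[c,b+2d,a;\rho,\sigma]$
has degree $-d>0$. Using \eqref{eq:iota}, the case just proved, and
Lemmas~\ref{lem:dual} and~\ref{lem:B} in turn,
\[ \dim\cN_\chi=\#\Xi_{\chi^*}=\dim\UR_{\chi^*}
   =\dim\UR_{\chi+d\chi_\Delta}=\dim\cB_\chi. \]
This proves the claim.

Finally, suppose that $\theta_v$ has no negative frozen exponent. Choose a
monomial $\pi$ in $u_2,u_3,u_4,u_{13}$ that translates $v$ into $\Xi$. Then
$\pi\theta_v\in\cN=\cB$ and $\deg\pi=0$. So $\pi\theta_v=u_9^ef$, where
$f\in\UR$ and $e=\pos{-\deg\theta_v}$. Since $\theta_v\in\cL_\circ$, its
denominator in $\kk[T]$ involves only $u_1,u_5,u_7$. As $\pi$ is coprime to
$u_1u_5u_7u_9$, it divides $f$. Lemma~\ref{lem:B} gives $\theta_v\in\cB$.
Hence $\Mu\subseteq\cB=\cN$.
\end{proof}

\section{The polyhedral count}\label{sec:count}

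\subsection{Reduction to one slice}

\begin{theorem}\label{thm:slice}
Let $\chi$ be admissible and $\bar\chi=\chi-\ell_0\chi_\Delta$. Then
$\UR_\chi=u_9^{\ell_0}(\Mu)_{\bar\chi}$ and
$g_{\lambda,\mu,\nu}=\#\Xi_{\bar\chi}$.
\end{theorem}

\begin{proof}
We have $\deg\chi=-A$. By \eqref{eq:count}, the exponent $r$ of $u_9$ in a
monomial of weight $\chi$ satisfies $2r\ge A$, so $r\ge\ell_0$. Thus
$\UR_\chi=u_9^{\ell_0}\UR_{\bar\chi}$. Since $\deg\bar\chi=2\ell_0-A\ge0$,
Lemma~\ref{lem:B} and Theorem~\ref{thm:middle} give
$\UR_{\bar\chi}=(\Mu)_{\bar\chi}$. Now take dimensions.
\end{proof}

In particular, the coefficient vanishes if $\bar\chi$ is not dominant.

\subsection{The finite sum}

\begin{proposition}\label{prop:sum}
If $M_2\ge N_2$, then $\#\Xi_{\bar\chi}$ is the right side of \eqref{eq:sum}.
\end{proposition}

\begin{proof}
In the notation of the introduction, $\bar\chi=[a,b,c;\rho,\rho+2h]$. Its
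degree is $d=\rho+h-b\ge0$, and $2N_2=a+2b+3c-\rho-2h$. By \eqref{eq:W}, the
integer solutions of $vW=\bar\chi$ are
\[ v=(a+m_x-2y,\ d-a+2y,\ -m_x,\ b-x,\ x,\ y,\ N_2-c-x-y),\qquad x,y\in\ZZ. \]
Taken in the order of \eqref{eq:omega}, the inequalities of $\Xi$ become
\[
\begin{array}{lllll}
 \omega_4:&x\le b,&2y\le a+h+x+2m_x,&2y\le a+h+x,&x\ge-d-h;\\
 \omega_5:&x\ge0,&2y\ge a-d-x,&x\le\rho;\\
 \omega_6:&y\ge0,&y\le a+m_x,&y\le a;\\
 \omega_7:&y\le M_2-L_2+x+m_x,&y\le M_2-L_2+x,&y\ge N_2-2c-x.
\end{array}
\]
Since $d,h\ge0$, the conditions on $x$ alone reduce to
$0\le x\le\min\{b,\rho\}$. The three lower bounds on $y$ say that
$y\ge\mathsf L(x)$. The six upper bounds form three pairs that differ by
$m_x$, and they say that $y\le\mathsf U(x)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Theorems~\ref{thm:generate} and~\ref{thm:upper} give the generators and
$\UR=\Uneg$. The algebra $\Mu=\cB$ contains every $u_i$ with $i\ne9$, so
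$\UR=\Mu[u_9]$. This is (1). Part (2) is Theorem~\ref{thm:middle} with
Lemmas~\ref{lem:hilbert} and~\ref{lem:B}. Part (3) is Theorem~\ref{thm:slice}
with Proposition~\ref{prop:sum}.
\end{proof}

As in \cite{FX}, the formula covers every format $n\times2\times2$. The module
$\mathbf S_\lambda(\kk^2\otimes\kk^2)$ is zero if $\lambda$ has more than four
parts. Otherwise, removing the factor $\det^{\lambda_4}$ subtracts $\lambda_4$
from each part of $\lambda$ and $2\lambda_4$ from each part of $\mu$ and
$\nu$. The result is admissible, or else the coefficient is zero.

\appendix

\section{The seed valuation before and after specialization}\label{app:seed}

This appendix explains the choice of $\fv$; the proof above does not depend on
it. Order $\ZZ^8$ so that the rows of $B$ are positive. Then $\tth_v$ has
least exponent $v$. By Lemma~\ref{lem:hilbert}, the sixteen functions
$\tth_{(v,0)}$, $v\in\cH$, together with $\zeta^{\pm1}$, are a Khovanskii basis
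of the algebra spanned by the $\tth_{(v,r)}$ with $v\in\Xi$. At $\zeta=-1$,
however, $y_1y_2y_3=\zeta$ is a constant. No order on $\ZZ^7$ then makes all
three $y_k$ positive, and the conclusion fails as well.

\begin{proposition}
For every translation-invariant total order on $\ZZ^7$, the functions
$\theta_v$, $v\in\cH$, fail to be a Khovanskii basis of $\Mu$ for the
least-exponent valuation of $\cL_\circ$.
\end{proposition}

\begin{proof}
Compare the monomials $P,Q,R$ in the given order, and take the corresponding
row below.
\[
\begin{array}{llll}
 \text{case}&\text{weight}&\text{monomials}&\text{least Laurent monomial}\\ \hline
 P\text{ least}&[1,2,2;1,3]&u_{10}u_{11},\ u_2u_6u_{13},\ u_5u_7u_9&P^2/(u_1^2u_5u_7)\\
 Q\text{ least}&[2,2,1;1,3]&u_6u_{11},\ u_2u_4u_{10},\ u_1u_7u_9&Q^2/(u_1u_5^2u_7)\\
 R<P<Q&[1,2,2;3,1]&u_{10}u_{12},\ u_3u_6u_{13},\ u_5u_8u_9&PR^2/(u_1^2u_2u_5u_7^3)\\
 R<Q<P&[2,2,1;3,1]&u_6u_{12},\ u_3u_4u_{10},\ u_1u_8u_9&QR^2/(u_1u_2u_5^2u_7^3)
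\end{array}
\]
A monomial in the $u_i$ of the stated weight has exactly two factors other
than $u_4,u_9,u_{13}$, and Table~\ref{tab:u} leaves only the three monomials
listed. By \eqref{eq:laurent}, all three have the same least Laurent monomial.
The first two lie in $\Mu$ and are not proportional, so some combination of
them has a different least exponent. An exponent determines its weight. Hence
this one is not the value of any product of the sixteen theta functions.
\end{proof}

\end{document}
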